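\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OF}{\mathsf{OF}}
\newcommand{\LC}{\mathsf{LC}}
\newcommand{\SpLat}{\mathsf{SpLat}}
\newcommand{\Pol}{\mathsf{Pol}}
\newcommand{\HD}{\mathsf{DH}}
\newcommand{\GvG}{\mathsf{GvG}}
\newcommand{\Hg}{\mathsf{Hg}}
\newcommand{\Urq}{\mathsf{Urq}}
\newcommand{\Plo}{\mathsf{Plo}}
\newcommand{\Plos}{Plo\v{s}\v{c}ica}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\wup}{{\Uparrow}}
\newcommand{\bs}{\blacksquare}

\begin{document}

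\title[Complete lattices with enough open filters]{Duality Theory for Complete Lattices\\ with Enough Open Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bezhanishvili, Carai, and Morandi proved that the spaces of Dunn-Hartonas, Gehrke-van Gool, Hartung, Urquhart, and \Plos\ form five equivalent categories, each of which describes coherent lattices. We extend these equivalences to all complete lattices whose Scott-open filters separate elements, and to all maps preserving arbitrary joins and finite meets. The result contains both their theorem and the duality between spatial frames and sober spaces. It also yields a Hofmann-Lawson duality for arbitrary, not necessarily distributive, continuous lattices. Finally, we settle a question they left open by showing that the Hartung and Celani-Gonz\'alez duals of a bounded lattice may have different points. This happens for a countable lattice and for a modular lattice of size $\aleph_1$, but for no countable modular lattice.
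\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Priestley duality \cite{Pri70} can be read as a representation theorem for coherent frames, the ideal lattices of bounded distributive lattices. It has been generalized in two directions. If distributivity is kept and coherence is dropped, one arrives at Hofmann-Lawson duality for continuous frames \cite{HL78} and at the duality between spatial frames and sober spaces (see \cite{Joh82}). If coherence is kept and distributivity is dropped, one arrives at the representations of Urquhart \cite{Urq78}, Hartung \cite{Har92}, \Plos\ \cite{Plo95} (see also \cite{CHS25}), Dunn and Hartonas \cite{HD97}, and Gehrke and van Gool \cite{GvG14}.

The second direction was unified by Bezhanishvili, Carai, and Morandi \cite[Thm.~13.16 and Sec.~14]{BCM26}. They organized the five kinds of spaces into categories and constructed a circle of equivalences
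\[
\HD\longrightarrow\GvG\longrightarrow\Hg\longrightarrow\Urq\cong\Plo\longrightarrow\HD,
\]
each term of which is dual to the category of bounded lattices. Their constructions rely on coherence throughout. In particular, they do not apply to arbitrary algebraic lattices, to continuous lattices, or to spatial frames.

The aim of this article is to drop distributivity and coherence at the same time. Let $\SpLat$ be the category of complete lattices whose Scott-open filters separate elements, and of maps preserving arbitrary joins and finite meets. Our main result (Theorem~\ref{thm:main}) is a circle of equivalences
\[
\HD^*\longrightarrow\GvG^*\longrightarrow\Hg^*\longrightarrow\Urq^*\cong\Plo^*\longrightarrow\HD^*,
\]
each term of which is dual to $\SpLat$. The circle of \cite{BCM26} is its restriction to coherent lattices and to maps that preserve compact elements (Theorem~\ref{thm:coherent}). Other restrictions are listed in Table~\ref{table}. Distributivity is assumed only in its last row.

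\begin{table}[ht]
\centering\small
\begin{tabular}{|lll|}\hline
\textbf{Lattices}&\textbf{Dual objects}&\textbf{Location}\\\hline
All of $\SpLat$&Sober polarities&Thm.~\ref{thm:duality}\\
Continuous&Locally compact well-filtered polarities&Thm.~\ref{thm:continuous}\\
Algebraic&Algebraic sober polarities&Cor.~\ref{cor:semilattices}\\
Stably compact&Nachbin polarities&Thm.~\ref{thm:Nachbin}\\
Coherent&The spaces of \cite{BCM26}&Thm.~\ref{thm:coherent}\\
Spatial frames&Sober spaces&Thm.~\ref{thm:frames}\\\hline
\end{tabular}
\vspace{2mm}
\caption{The duality and its restrictions}\label{table}
\end{table}

We treat the five approaches simultaneously by placing them in one category, that of sober polarities. The doubly closed sets of Urquhart and Hartung correspond to compact elements, and our lattices may have no nonzero compact elements. We recover the lattice from a single topology instead, which is made possible by Lemma~\ref{lem:key}. In Section~\ref{sec:polarities} we show that no lattice outside $\SpLat$ can be recovered in this way. We also determine all sober polarities that represent a given lattice: apart from repeated points, they are exactly those lying between its Hartung dual and its Dunn-Hartonas dual. Morphisms are treated in Section~\ref{sec:morphisms}, the five categories in Section~\ref{sec:circle}, and the restrictions in Section~\ref{sec:restrictions}.

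One intermediate choice of points is the set $X_m$ of meet-irreducible elements, used by Celani and Gonz\'alez \cite{CG20}. Whether it can be strictly larger than Hartung's set $X_0$ was left open in \cite[Sec.~15.2]{BCM26}. In Section~\ref{sec:CG} we show that it can, and that the least size of a modular bounded lattice for which this happens is $\aleph_1$.

Several ingredients are borrowed. Maximal pairs are due to Urquhart, axiom (P2) below to Hartung, and the passage from two quasi-orders to one relation to \Plos. Our notion of sobriety is modeled on the Hofmann-Mislove theorem \cite{HM81}. Our morphisms are adapted from \cite{CG20,BCM26}; multivalued duals of lattice homomorphisms already appear in \cite{Har93}. Pairing a poset with its Scott-open filters goes back to Lawson \cite{Law79}, and is developed further by Ern\'e \cite{Ern07} and Marqu\`es \cite{Mar26}. The closest recent work is that of Abbadini and Jung \cite{AJ25}. Their bi-dcpos include the pairs $(L,\OF(L))$ that underlie $\HD^*$, but their point-set duality is for distributive bi-dcpos. It covers posets that are not lattices, so neither their duality nor ours contains the other.

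\section{Preliminaries}

We work in ZFC and follow the terminology of \cite{GHK03}. Filters are nonempty but need not be proper, and $-A$ denotes the complement of a set $A$. Let $L$ be a complete lattice. We write $K(L)$ for its set of compact elements and $\OF(L)$ for its set of \emph{open} (that is, Scott-open) filters, ordered by inclusion. Directed joins in $\OF(L)$ are unions. The \emph{lower topology} is generated by the sets $-\up a$, and the \emph{Lawson topology} is its join with the Scott topology.

Put $\wup a=\{b:a\ll b\}$. We call $L$ \emph{stably compact} if it is continuous and each $\wup a$ is a filter, and \emph{coherent} if it is algebraic and $K(L)$ is a bounded sublattice. A \emph{compact ordered space} is a compact space with a closed partial order. The following facts are standard (see \cite[Secs.~I-3, II-1, III-1, III-3, VI-1, VI-6]{GHK03}).

\begin{theorem}\label{thm:facts}\hfill
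\begin{enumerate}
\item In a continuous lattice each $\wup a$ is Scott open, and if $a\ll b$, then $b\in U\subseteq\up a$ for some open filter $U$. Hence the open filters form a basis for the Scott topology.
\item A continuous lattice with the Lawson topology is a compact ordered space. Its open upsets are the Scott-open sets and its open downsets are the lower-open sets.
\item In a compact ordered space, $\up C$ and $\down C$ are closed whenever $C$ is. The closed downsets are the compact saturated sets of the topology of open downsets. If a closed downset $K$ lies in an open downset $O$, then $K\subseteq W\subseteq K'\subseteq O$ for some open downset $W$ and closed downset $K'$.
\item A $T_0$-space is sober iff each open filter $\cF$ of its frame of opens contains every open superset of $\bigcap\cF$.
\end{enumerate}
\end{theorem}

\begin{definition}
A complete lattice $L$ is \emph{spatial} if whenever $a\not\le b$, some open filter contains $a$ and misses $b$. Let $\SpLat$ be the category of spatial lattices and maps preserving arbitrary joins and finite meets.
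\end{definition}

\begin{remark}
The term is taken from frame theory and does not refer to generation by completely join-irreducible elements. Frames of open sets and continuous lattices are spatial. So is the lattice of subsheaves of any sheaf of abelian groups on a space, since taking stalks embeds it in a product of algebraic lattices, preserving joins and finite meets. For the constant sheaf $(\mathbb Z/2)^2$ on $\mathbb Q$, this lattice is neither distributive nor continuous: it contains $M_3$, and one of its principal downsets is the frame of opens of $\mathbb Q$.
\end{remark}

\begin{definition}
A pair $(x,U)\in L\times\OF(L)$ is \emph{disjoint} if $x\notin U$. Let $Z(L)$ be the set of \emph{maximal pairs}, that is, of disjoint pairs that are maximal in the product order. Let $X_0(L)\subseteq L$ and $Y_0(L)\subseteq\OF(L)$ be the two projections of $Z(L)$.
\end{definition}

The next lemma is a variant of familiar arguments (see \cite{Urq78} and \cite[Sec.~I-3]{GHK03}).

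\begin{lemma}\label{lem:Zorn}
Let $L$ be a complete lattice.
\begin{enumerate}
\item Every disjoint pair lies below a maximal pair.
\item $x\in X_0(L)$ iff $x$ is maximal in $-U$ for some $U\in\OF(L)$. Each such $x$ is meet-irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\{(x_i,U_i)\}$ be a nonempty chain of disjoint pairs. If $\bigvee x_i\in U_j$, then some $x_i$ lies in $U_j$, so the larger of the pairs with indices $i,j$ is not disjoint. Hence $(\bigvee x_i,\bigcup U_i)$ is disjoint, and Zorn's lemma applies.

(2) If $(x,U)\in Z(L)$, then $x$ is maximal in $-U$. If $x$ is maximal in $-U$, then any maximal pair above $(x,U)$ has first coordinate $x$. In this case $x\ne1$, and $a,b>x$ implies $a\wedge b\in U$, so $a\wedge b\ne x$.
\end{proof}

The following lemma replaces the compactness arguments of the coherent case. Its proof uses lim-inf convergence, as in \cite[Sec.~III-3]{GHK03}.

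\begin{lemma}\label{lem:key}
Let $L$ be a complete lattice, $U\in\OF(L)$, and let $C\subseteq U$ be closed in the lower topology. Then $C\subseteq\up u$ for some $u\in U$.
\end{lemma}

\begin{proof}
Suppose not. Since $U$ is a filter, the nonempty sets $C-\up u$ with $u\in U$ form a filter base. Let $\mathfrak u$ be an ultrafilter on the set $L$ containing them. Then $I=\{a:\up a\in\mathfrak u\}$ is an ideal disjoint from $U$, so $x:=\bigvee I\notin U$. If $a\not\le x$, then $a\notin I$, so $-\up a\in\mathfrak u$. Therefore, $\mathfrak u$ converges to $x$ in the lower topology. As $C$ is closed and belongs to $\mathfrak u$, we get $x\in C\subseteq U$, a contradiction.
\end{proof}

\section{Sober polarities}\label{sec:polarities}

For a relation $R\subseteq X\times Y$ and subsets $A\subseteq X$, $B\subseteq Y$, set
\[
\Diamond_RB=R^{-1}[B],\qquad\Box_RB=-R^{-1}[-B],\qquad\bs_RA=-R[-A].
\]
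We omit the subscript for the relation of the triple $(X,R,Y)$ at hand. Write $K_y=R^{-1}[y]$ and $\iota=\Diamond\bs$, so that
\[
\bs A=\{y:K_y\subseteq A\}\quad\text{and}\quad\iota A=\bigcup\{K_y:K_y\subseteq A\}.
\]
We call $A$ \emph{stable} if it is a union of sets $K_y$. Thus, $\iota A$ is the largest stable subset of $A$. The stable sets are the complements of the Galois-closed sets used in \cite{BCM26}. Define quasi-orders by
\[
x\le_Xx'\iff R[x']\subseteq R[x],\qquad y\le_Yy'\iff K_{y'}\subseteq K_y,
\]
and call the triple \emph{separated} if both are partial orders. Stable sets are $\le_X$-downsets, and the sets $\bs A$ are $\le_Y$-upsets.

\begin{definition}
Let $X$ be a topological space, $Y$ a set, and $R\subseteq X\times Y$. We call $\cP=(X,R,Y)$ a \emph{topological polarity} provided
\begin{enumerate}
\item[(P1)] each $K_y$ is compact and saturated (an intersection of open sets);
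\item[(P2)] $\iota O$ is open whenever $O$ is open;
\item[(P3)] the family $\Omega\cP$ of stable open sets is a subbasis for $X$.
\end{enumerate}
\end{definition}

Ordered by inclusion, $\Omega\cP$ is a complete lattice. Joins are unions, and the meet of $O_1,\dots,O_n$ ($n\ge0$) is $\iota(O_1\cap\dots\cap O_n)$. For a stable set $K$, put
\[
N(K)=\{O\in\Omega\cP:K\subseteq O\}.
\]
This is a filter, and it is open if $K$ is compact. Moreover, $K$ is saturated by (P1), and $K\subseteq O$ implies $K\subseteq\iota O$. Thus, by (P2),
\begin{equation}\label{eq:saturated}
K=\bigcap N(K).
\end{equation}

\begin{definition}
A \emph{sober polarity} is a topological polarity $\cP$ such that every open filter of $\Omega\cP$ equals $N(K)$ for some stable set $K$.
\end{definition}

The \emph{canonical maps} $\alpha\colon X\to\Omega\cP$ and $\beta\colon Y\to\OF(\Omega\cP)$ of a topological polarity are given by
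\[
\alpha(x)=\bigcup\{O\in\Omega\cP:x\notin O\}\quad\text{and}\quad\beta(y)=N(K_y).
\]
By (P3), $\alpha(x)$ is the complement of the closure of $\{x\}$.

\begin{lemma}\label{lem:canonical}
Let $\cP$ be a topological polarity and $O\in\Omega\cP$.
\begin{enumerate}
\item $x\in O$ iff $O\not\subseteq\alpha(x)$, and $x\mathrel Ry$ iff $\alpha(x)\notin\beta(y)$.
\item $x\le_Xx'$ iff $\alpha(x)\subseteq\alpha(x')$, and $y\le_Yy'$ iff $\beta(y)\subseteq\beta(y')$.
\item $\Omega\cP$ is spatial.
\item If $\cP$ is sober, then each maximal pair of $\Omega\cP$ has the form $(\alpha(x),\beta(y))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim holds because $\alpha(x)$ is the largest stable open set missing $x$. By \eqref{eq:saturated}, $x\notin K_y$ iff some member of $\beta(y)$ misses $x$, which happens iff $\alpha(x)\in\beta(y)$.

(2) By (1), $x\le_Xx'$ iff every $K_y$ contained in $\alpha(x)$ is contained in $\alpha(x')$. As $\alpha(x)$ is stable, this means $\alpha(x)\subseteq\alpha(x')$. The second claim follows from \eqref{eq:saturated}.

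(3) If $O_1,O_2\in\Omega\cP$ and $x\in O_1-O_2$, choose $y$ with $x\in K_y\subseteq O_1$. Then $\beta(y)$ contains $O_1$ and misses $O_2$.

(4) Let $(O,N(K))$ be a maximal pair, with $K$ stable. Choose $x\in K-O$ and $y$ with $x\in K_y\subseteq K$. By (1), $(\alpha(x),\beta(y))$ is a disjoint pair above $(O,N(K))$, so the two are equal.
\end{proof}

We now pass from lattices to polarities.

\begin{definition}
A \emph{presentation} of a spatial lattice $L$ is a pair of maps of sets $\alpha\colon X\to L$ and $\beta\colon Y\to\OF(L)$ whose images contain $X_0(L)$ and $Y_0(L)$, respectively. Let $\cP(\alpha,\beta)=(X,R,Y)$, where $x\mathrel Ry$ iff $\alpha(x)\notin\beta(y)$, and the open sets of $X$ are the $\alpha$-preimages of the lower-open sets. For $a\in L$ and $U\in\OF(L)$, put
\[
\widehat a=\{x:a\not\le\alpha(x)\}\quad\text{and}\quad K_U=\{x:\alpha(x)\notin U\}.
\]
If $\alpha$ and $\beta$ are inclusions, we write $(X,\notin,Y)$ for $\cP(\alpha,\beta)$.
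\end{definition}

The sets $\widehat a$ form a subbasis, the map $a\mapsto\widehat a$ sends joins to unions, and $K_y=K_{\beta(y)}$.

\begin{lemma}\label{lem:presentation}
Let $(\alpha,\beta)$ be a presentation of $L$, $a\in L$, and $U\in\OF(L)$.
\begin{enumerate}
\item For a downset $W$ of $L$, $K_U\subseteq\alpha^{-1}(W)$ iff $-U\subseteq W$. In particular, $K_U\subseteq\widehat a$ iff $a\in U$.
\item $K_U$ is compact, saturated, and stable.
\item $\widehat a$ is stable.
\item If $O$ is open, then $\iota O=\widehat b$, where $b=\bigvee\{u:\widehat u\subseteq O\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $K_U\subseteq\alpha^{-1}(W)$ and $c\notin U$. By Lemma~\ref{lem:Zorn}, there is $x\in X$ with $c\le\alpha(x)\notin U$. Then $\alpha(x)\in W$, so $c\in W$. The converse is clear. For the last claim take $W=-\up a$.

(2) If $K_U\subseteq\bigcup\widehat{a_i}$, then $\bigvee a_i\in U$ by (1). So a finite subjoin lies in $U$, and the corresponding sets $\widehat{a_i}$ cover $K_U$. Thus, $K_U$ is compact by Alexander's subbasis lemma. If $x\notin K_U$, then $\widehat{\alpha(x)}$ contains $K_U$ and misses $x$, so $K_U$ is saturated. If $x\in K_U$, choose a maximal pair $(c,\beta(y))$ above $(\alpha(x),U)$. Then $x\in K_y\subseteq K_U$, so $K_U$ is stable.

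(3) If $x\in\widehat a$, spatiality gives an open filter $V$ containing $a$ and missing $\alpha(x)$. Then $x\in K_V\subseteq\widehat a$, and (2) applies.

(4) By (3), $\widehat b\subseteq\iota O$. Write $O=\alpha^{-1}(W)$ with $W$ lower open, and suppose $K_y\subseteq O$. By (1), the lower-closed set $-W$ lies in $\beta(y)$. Lemma~\ref{lem:key} gives $u\in\beta(y)$ with $-W\subseteq\up u$. Therefore, $K_y\subseteq\widehat u\subseteq O$, and so $K_y\subseteq\widehat b$.
\end{proof}

\begin{theorem}\label{thm:representation}\hfill
\begin{enumerate}
\item If $(\alpha,\beta)$ is a presentation of a spatial lattice $L$, then $\cP(\alpha,\beta)$ is a sober polarity and $a\mapsto\widehat a$ is an isomorphism $L\to\Omega\cP(\alpha,\beta)$. It identifies $\alpha,\beta$ with the canonical maps.
\item If $\cP$ is a sober polarity, then its canonical maps form a presentation of $\Omega\cP$, and $\cP=\cP(\alpha,\beta)$.
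\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma~\ref{lem:presentation}, the stable open sets are exactly the sets $\widehat a$, and (P1)--(P3) hold. If $a\not\le b$, take an open filter $U$ containing $a$ and missing $b$. Then $K_U\subseteq\widehat a$ and $K_U\not\subseteq\widehat b$, so $\widehat a\not\subseteq\widehat b$. Thus, $a\mapsto\widehat a$ is an order-isomorphism. It carries each open filter $U$ to $N(K_U)$, which proves sobriety and the claim about $\beta$. The largest $\widehat a$ missing $x$ is $\widehat{\alpha(x)}$, which proves the claim about $\alpha$.

(2) By Lemma~\ref{lem:canonical}, $(\alpha,\beta)$ is a presentation, it induces the relation $R$, and $\widehat O=O$ for each $O\in\Omega\cP$. The topologies agree by (P3).
\end{proof}

\begin{corollary}\label{cor:classification}\hfill
\begin{enumerate}
\item A complete lattice is isomorphic to $\Omega\cP$ for some topological polarity $\cP$ iff it is spatial.
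\item Up to renaming points, the separated sober polarities whose lattice is isomorphic to a spatial lattice $L$ are exactly the triples $(X,\notin,Y)$ with
\[
X_0(L)\subseteq X\subseteq L\quad\text{and}\quad Y_0(L)\subseteq Y\subseteq\OF(L).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:representation} with Lemma~\ref{lem:canonical}(2),(3).
\end{proof}

\section{From sober polarities to spatial lattices}\label{sec:morphisms}

In this section $\cP=(X,R,Y)$ and $\cP'=(X',R',Y')$ are sober polarities with canonical maps $\alpha,\beta$ and $\alpha',\beta'$, and $O'$ ranges over $\Omega\cP'$.

\begin{definition}
A \emph{morphism} $\cP\to\cP'$ is a pair of relations $S\subseteq X\times X'$ and $T\subseteq Y\times Y'$ such that
\begin{enumerate}
\item[(M1)] $\Diamond_SO'\in\Omega\cP$ for all $O'$;
\item[(M2)] if $(x,x')\notin S$, then $x'\in O'$ and $x\notin\Diamond_SO'$ for some $O'$;
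\item[(M3)] $\bs\Diamond_SO'=\Box_T\bs O'$ for all $O'$;
\item[(M4)] if $(y,y')\notin T$, then $y\in\Box_T\bs O'$ and $y'\notin\bs O'$ for some $O'$;
\item[(M5)] if $x\mathrel Ry$, then $x'\mathrel{R'}y'$ for some $x'\in S[x]$ and $y'\in T[y]$.
\end{enumerate}
\end{definition}

For a join-preserving map $h\colon\Omega\cP'\to\Omega\cP$ with right adjoint $h_*$, define
\begin{equation}\label{eq:ST}
\begin{aligned}
x\mathrel{S_h}x'&\iff h_*\alpha(x)\subseteq\alpha'(x'),\\
y\mathrel{T_h}y'&\iff h^{-1}(\beta(y))\subseteq\beta'(y').
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:joins}
The assignments $S\mapsto\Diamond_S$ and $h\mapsto S_h$ are mutually inverse bijections between the relations satisfying \textup{(M1)} and \textup{(M2)} and the join-preserving maps $\Omega\cP'\to\Omega\cP$.
\end{lemma}

\begin{proof}
For join-preserving $h$, Lemma~\ref{lem:canonical}(1) gives $S_h[x]=-h_*\alpha(x)$. Therefore,
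\[
x\in\Diamond_{S_h}O'\iff O'\not\subseteq h_*\alpha(x)\iff h(O')\not\subseteq\alpha(x)\iff x\in h(O').
\]
Thus, $\Diamond_{S_h}=h$, and $O'=h_*\alpha(x)$ witnesses (M2).

Conversely, let $S$ satisfy (M1) and (M2). Then $h=\Diamond_S$ preserves unions. The set $h_*\alpha(x)$ is the union of all $O'$ with $x\notin\Diamond_SO'$, which is $-S[x]$ by (M2). Hence $S=S_h$.
\end{proof}

\begin{proposition}\label{prop:morphisms}
The assignments $(S,T)\mapsto\Diamond_S$ and $h\mapsto(S_h,T_h)$ are mutually inverse bijections between the morphisms $\cP\to\cP'$ and the $\SpLat$-morphisms $\Omega\cP'\to\Omega\cP$.
\end{proposition}

\begin{proof}
Let $(S,T)$ be a morphism and $h=\Diamond_S$. To see that $h$ preserves finite meets, let $x\in h(O_1')\wedge\dots\wedge h(O_n')$, where $n\ge0$. There is $y$ with $x\mathrel Ry$ and $y\in\bs h(O_i')$ for all $i$. Take $x',y'$ as in (M5). By (M3), $K_{y'}\subseteq O_i'$ for all $i$. Hence $x'\in\bigwedge O_i'$, and so $x\in h(\bigwedge O_i')$. The reverse inclusion holds by monotonicity.

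By (M3) and (M4), $y\mathrel Ty'$ iff $y\in\bs h(O')$ implies $y'\in\bs O'$ for all $O'$. This says that $T=T_h$, and $S=S_h$ by Lemma~\ref{lem:joins}.

Conversely, let $h$ be a $\SpLat$-morphism. Lemma~\ref{lem:joins} gives (M1), (M2), and $\Diamond_{S_h}=h$. Fix $y\in Y$. Then $U=h^{-1}(\beta(y))$ is an open filter. If $O'\notin U$, Lemmas~\ref{lem:Zorn} and \ref{lem:canonical}(4) give a maximal pair $(\alpha'(x'),\beta'(y'))$ above $(O',U)$, so $y\mathrel{T_h}y'$ and $O'\notin\beta'(y')$. Consequently,
\begin{align*}
y\in\bs h(O')&\iff O'\in U\\
&\iff O'\in\beta'(y')\text{ for all }y'\in T_h[y]\iff y\in\Box_{T_h}\bs O'.
\end{align*}
This proves (M3), and (M4) now follows from the definition of $T_h$. If $x\mathrel Ry$, then $hh_*\alpha(x)\subseteq\alpha(x)\notin\beta(y)$, so $(h_*\alpha(x),U)$ is a disjoint pair. A maximal pair $(\alpha'(x'),\beta'(y'))$ above it witnesses (M5).
\end{proof}

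We compose morphisms $(S_1,T_1)\colon\cP_1\to\cP_2$ and $(S_2,T_2)\colon\cP_2\to\cP_3$ by the rule of \cite[Def.~8.10]{BCM26}. With $O$ ranging over $\Omega\cP_3$, it reads
\begin{align*}
x\mathrel{(S_2\star S_1)}x''&\iff\forall O\ (x''\in O\Rightarrow x\in\Diamond_{S_1}\Diamond_{S_2}O),\\
y\mathrel{(T_2\star T_1)}y''&\iff\forall O\ (y\in\Box_{T_1}\Box_{T_2}\bs O\Rightarrow y''\in\bs O).
\end{align*}

\begin{theorem}\label{thm:duality}
Sober polarities and their morphisms form a category $\Pol$ with identities $(\le_X,\le_Y)$, and $\Omega\colon\Pol\to\SpLat$ is a dual equivalence.
\end{theorem}

\begin{proof}
By (M3), the composite above is $(S_h,T_h)$ for $h=\Diamond_{S_1}\Diamond_{S_2}$. By Lemma~\ref{lem:canonical}(2), the identity map of $\Omega\cP$ corresponds to $(\le_X,\le_Y)$. Thus, Proposition~\ref{prop:morphisms} shows that $\Pol$ is a category and that $\Omega$ is a full and faithful contravariant functor. It is essentially surjective by Theorem~\ref{thm:representation}(1).
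\end{proof}

\section{The extended circle of equivalences}\label{sec:circle}

We first single out the three two-sorted approaches. As in \cite{BCM26}, $x$ is \emph{$y$-maximal} if it is maximal in $R^{-1}[y]$, and $y$ is \emph{$x$-maximal} if it is maximal in $R[x]$. Let $X_0$ be the set of points of $X$ that are $y$-maximal for some $y$, and define $Y_0\subseteq Y$ symmetrically.

\begin{definition}
Let $\cP=(X,R,Y)$ be a separated sober polarity and $L=\Omega\cP$. We call $\cP$ a
\begin{enumerate}
\item \emph{generalized Hartung space} if $X=X_0$ and $Y=Y_0$;
\item \emph{generalized DH-space} if each stable open set is the complement of the closure of a point and each compact stable set is some $K_y$;
\item \emph{generalized GvG-space} if $\alpha[X]$ and $\beta[Y]$ are the Lawson closures of $X_0(L)$ in $L$ and of $Y_0(L)$ in $\OF(L)$.
\end{enumerate}
Let $\Hg^*$, $\HD^*$, and $\GvG^*$ be the corresponding full subcategories of $\Pol$.
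\end{definition}

Unlike (1) and (2), condition (3) refers to topologies on the lattice. We have an intrinsic form of it only in the stably compact case (see Theorem~\ref{thm:Nachbin}).

\begin{lemma}\label{lem:two-sorted}
Let $\cP=(X,\notin,Y)$ be as in Corollary~\textup{\ref{cor:classification}(2)}. Then $X_0=X_0(L)$ and $Y_0=Y_0(L)$. Moreover, $\cP\in\HD^*$ iff $X=L$ and $Y=\OF(L)$.
\end{lemma}

\begin{proof}
The coordinates of a maximal pair lie in $X$ and $Y$, and each is maximal with respect to the other. Conversely, let $x$ be $y$-maximal and let $(x',y')$ be a maximal pair above $(x,y)$. Then $x\le x'\in K_y$, so $x=x'\in X_0(L)$. The argument for $Y_0$ is symmetric.

The first condition on a generalized DH-space says that $\alpha$ is onto. By \eqref{eq:saturated} and Lemma~\ref{lem:presentation}, $U\mapsto K_U$ is a bijection from $\OF(L)$ to the compact stable sets. So the second condition says that $\beta$ is onto.
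\end{proof}

We turn to the one-sorted approaches. A set $Z$ with quasi-orders $\le_1,\le_2$ is \emph{doubly ordered} if $z\le_1w$ and $z\le_2w$ imply $z=w$. Put
\[
\phi C=-\down_2C,\qquad\psi C=-\down_1C,\qquad z\mathrel{R_Z}w\iff\up_1z\cap\up_2w\ne\varnothing.
\]
For the triple $(Z,R_Z,Z)$ and each $\le_1$-downset $O$, the definitions give
\begin{equation}\label{eq:Urq}
K_w=\down_1\up_2w,\qquad\bs O=\phi(-O),\qquad\iota O=-\psi\phi(-O).
\end{equation}

\begin{definition}
Let $Z$ be a doubly ordered set with a topology, and let $\LC$ be the family of closed sets $C$ with $\psi\phi C=C$, ordered by reverse inclusion. We call $Z$ a \emph{generalized Urquhart space} provided
\begin{enumerate}
\item[(U1)] for each $z$, the closure of $\{z\}$ is $\up_1z$, and $\up_2z$ is compact;
\item[(U2)] $\psi\phi C$ is closed whenever $C$ is, and $\LC$ is a subbasis of closed sets;
\item[(U3)] if $z\not\le_2w$, then $z\in\phi C$ and $w\notin\phi C$ for some $C\in\LC$;
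\item[(U4)] if $\cF\in\OF(\LC)$ and $C\in\LC-\cF$, then $C\cap\bigcap_{D\in\cF}\phi D\ne\varnothing$.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{generalized \Plos\ space} is a space $Z$ with a reflexive relation $R$ such that $(Z,R,Z)$ is a sober polarity, the two quasi-orders $\le_1,\le_2$ of this polarity doubly order $Z$, and $R\subseteq R_Z$.
\end{definition}

We order $Z(L)$ by its two coordinates, and give it the topology induced from the lower topology by the first projection.

\begin{proposition}\label{prop:one-sorted}
Up to renaming points, the generalized Urquhart spaces are exactly the spaces $Z(L)$ with $L$ spatial, and the generalized \Plos\ spaces are exactly the pairs $(Z(L),R_{Z(L)})$ with $L$ spatial.
\end{proposition}

\begin{proof}
Let $L$ be spatial and $Z=Z(L)$. The projections $\alpha,\beta$ form a presentation. By Lemma~\ref{lem:Zorn}, $\alpha(z)\notin\beta(w)$ iff $z\mathrel{R_Z}w$. Hence $(Z,R_Z,Z)=\cP(\alpha,\beta)$ is sober, and its quasi-orders are $\le_1,\le_2$ by Lemma~\ref{lem:canonical}(2). So $(Z,R_Z)$ is a generalized \Plos\ space.

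By \eqref{eq:Urq}, $\LC=\{-\widehat a:a\in L\}$ and $\phi(-\widehat a)=\{z:a\in\beta(z)\}$. This gives (U3), and turns (U4) into Lemma~\ref{lem:Zorn}(1). Condition (U2) restates (P2) and (P3). Finally, the closure of $\{z\}$ is $-\widehat{\alpha(z)}=\up_1z$, and $\up_2z$ has the same open covers as the compact set $K_z$. Thus, (U1) holds.

Conversely, let $Z$ be a generalized Urquhart space. By (U1), the saturated sets are the $\le_1$-downsets. So \eqref{eq:Urq}, (U1), and (U2) show that $(Z,R_Z,Z)$ is a topological polarity, whose lattice $L=\{-C:C\in\LC\}$ is spatial by Lemma~\ref{lem:canonical}(3). Its canonical maps are
\[
\alpha(z)=-\up_1z\quad\text{and}\quad\beta(z)=\{O\in L:z\in\phi(-O)\}.
\]
Hence $z\le_1w$ iff $\alpha(z)\subseteq\alpha(w)$, and by (U3), $z\le_2w$ iff $\beta(z)\subseteq\beta(w)$.

Put $e(z)=(\alpha(z),\beta(z))$. This pair is disjoint because $R_Z$ is reflexive. By (U4), every disjoint pair lies below some $e(z)$. Since $Z$ is doubly ordered, $e(z)\le e(w)$ implies $z=w$. It follows that $e$ is a bijection onto $Z(L)$ that preserves and reflects both quasi-orders. It is a homeomorphism because $e^{-1}(\widehat O)=O$ for $O\in L$.

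Finally, let $(Z,R)$ be a generalized \Plos\ space. By Lemmas~\ref{lem:Zorn} and \ref{lem:canonical}, each disjoint pair lies below some $(\alpha(z),\beta(w))$ with $z\mathrel Rw$, and hence below $e(v)$ for any $v\in\up_1z\cap\up_2w$. So the argument of the previous paragraph applies, and $e$ carries $R$ to $R_{Z(L)}$ by Lemma~\ref{lem:canonical}(1).
\end{proof}

\begin{definition}
Let $\Urq^*$ and $\Plo^*$ be the categories of generalized Urquhart and \Plos\ spaces, with the morphisms of the associated sober polarities $(Z,R_Z,Z)$.
\end{definition}

\begin{remark}\label{rem:serial}
For these spaces, (M5) may be replaced by the condition of \cite[Def.~10.4(4)]{BCM26} that $S[z]\cap T[z]\ne\varnothing$ for all $z$. Indeed, by (M1)--(M4), $z\le_1v\mathrel Sz'\le_1v'$ implies $z\mathrel Sv'$, and likewise for $T$ and $\le_2$. So (M5) applied to $z\mathrel{R_Z}z$ gives a point of $S[z]\cap T[z]$. Conversely, if $v\in\up_1z\cap\up_2w$ and $v'\in S[v]\cap T[v]$, then $(v',v')$ witnesses (M5) for $(z,w)$.
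\end{remark}

We arrive at our main result.

\begin{theorem}\label{thm:main}
The functor $\Omega$ is a dual equivalence from each of $\HD^*$, $\GvG^*$, $\Hg^*$, $\Urq^*$, and $\Plo^*$ to $\SpLat$. Hence the five categories are equivalent, by functors that commute with $\Omega$ up to natural isomorphism. The last two are isomorphic.
\end{theorem}

\begin{proof}
In each case $\Omega$ is full and faithful by Theorem~\ref{thm:duality}. Let $L$ be spatial, and let bars denote Lawson closures. By Theorem~\ref{thm:representation}, Lemma~\ref{lem:two-sorted}, and Proposition~\ref{prop:one-sorted}, $L$ is isomorphic to the lattice of each of
\begin{gather*}
(L,\notin,\OF(L))\in\HD^*,\qquad(\overline{X_0(L)},\notin,\overline{Y_0(L)})\in\GvG^*,\\
(X_0(L),\notin,Y_0(L))\in\Hg^*,\qquad Z(L)\in\Urq^*.
\end{gather*}
By Proposition~\ref{prop:one-sorted}, $Z\mapsto(Z,R_Z)$ is a bijection between the objects of $\Urq^*$ and $\Plo^*$, and it does not change morphisms.
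\end{proof}

\begin{remark}
The functors of the circle are explicit. The functors $\HD^*\to\GvG^*\to\Hg^*$ pass to the subsets displayed above and, by \eqref{eq:ST}, restrict $S$ and $T$. The functor $\Hg^*\to\Urq^*$ forms the set of mutually maximal pairs and pulls $S$ and $T$ back along the projections. The functor $\Urq^*\to\HD^*$ sends a space with lattice $L$ to $(L,\notin,\OF(L))$. In $\HD^*$, the morphism $(S_h,T_h)$ amounts to the pair of functions $(h_*,h^{-1})$.
\end{remark}

\section{Restrictions of the duality}\label{sec:restrictions}

\subsection{The distributive case}

\begin{theorem}\label{thm:frames}
The lattice of a generalized Urquhart space is distributive iff $\le_2$ is the converse of $\le_1$. These spaces are exactly the sober spaces, with $\le_2$ the specialization order. Their morphisms $(S,T)$ correspond bijectively to continuous maps, the graph of the map being $S\cap T$.
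\end{theorem}

\begin{proof}
Let $L$ be distributive and $(x,U)\in Z(L)$. Then $x$ is meet-irreducible, hence prime. So $-\down x$ is an open filter that contains $U$ and misses $x$. By maximality $U=-\down x$, and therefore $\le_2$ is the converse of $\le_1$.

If the two quasi-orders are converse to each other, then $\le_2$ is the specialization order by (U1). Now let $Z$ be any space, with $\le_2$ its specialization order and $\le_1$ the converse. For closed $C$ we have $\phi C=-C$ and $\psi\phi C=C$. Hence (U1)--(U3) hold, and the associated lattice is the frame of all open sets. Being doubly ordered means being $T_0$, and then (U4) is sobriety by Theorem~\ref{thm:facts}(4).

Each frame homomorphism $h$ between the topologies of sober spaces is $f^{-1}$ for a unique continuous map $f$. We have $h_*\alpha(z)=\alpha'(f(z))$ and $h^{-1}(\beta(z))=\beta'(f(z))$. Thus, $S_h[z]\cap T_h[z]=\up_1f(z)\cap\up_2f(z)=\{f(z)\}$.
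\end{proof}

\subsection{The continuous case}

Here sobriety can be expressed without mentioning open filters.

\begin{definition}
Let $\cP$ be a topological polarity. For $V,O\in\Omega\cP$, write $V\prec O$ if $V\subseteq K\subseteq O$ for some compact stable set $K$. We call $\cP$
\begin{enumerate}
\item \emph{locally compact} if $O=\bigcup\{V:V\prec O\}$ for all $O\in\Omega\cP$;
\item \emph{well-filtered} if for each $O\in\Omega\cP$ and each down-directed family $\{K_i\}$ of compact stable sets, $\iota(\bigcap K_i)\subseteq O$ implies $K_i\subseteq O$ for some $i$;
\item \emph{algebraic} if each stable open set is a union of compact stable open sets.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:continuous}
A topological polarity $\cP$ is locally compact and well-filtered iff it is sober and $\Omega\cP$ is continuous. In this case $\prec$ is the way-below relation. Hence the dualities of Theorems~\textup{\ref{thm:duality}} and \textup{\ref{thm:main}} restrict to dualities between the locally compact objects and the continuous lattices.
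\end{theorem}

\begin{proof}
Clearly $V\prec O$ implies $V\ll O$, and $\{V:V\prec O\}$ is an ideal. So if $\cP$ is locally compact, then $\Omega\cP$ is continuous and ${\prec}={\ll}$.

Suppose that $\cP$ is also well-filtered, and let $\cF$ be an open filter. Let $\mathcal K$ be the family of compact stable sets that contain a member of $\cF$. By local compactness and openness of $\cF$, every member of $\cF$ contains a member of $\mathcal K$. Hence $\mathcal K$ is down-directed and $\cF\subseteq N(\iota\bigcap\mathcal K)$. The reverse inclusion holds by well-filteredness, so $\cP$ is sober.

Conversely, let $\cP=\cP(\alpha,\beta)$ for a presentation of a continuous lattice. If $x\in\widehat a$, choose $b\ll a$ with $b\not\le\alpha(x)$, and an open filter $U$ with $a\in U\subseteq\up b$. Then $x\in\widehat b\subseteq K_U\subseteq\widehat a$, so $\cP$ is locally compact.

Let $\{K_i\}$ be a down-directed family of compact stable sets with $\iota(\bigcap K_i)\subseteq O$. The open filter $\bigcup N(K_i)$ equals $N(K)$ for some stable $K$. By \eqref{eq:saturated}, $K\subseteq K_i$ for all $i$, so $K\subseteq\iota(\bigcap K_i)\subseteq O$. Thus, $O\in N(K_i)$ for some $i$.
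\end{proof}

By Theorem~\ref{thm:frames}, for distributive lattices this is Hofmann-Lawson duality. It also provides Hartung and Urquhart duals for semilattices.

\begin{corollary}\label{cor:semilattices}
The category of meet-semilattices with top is dually equivalent to the category whose objects are the algebraic objects of any one of the five categories, and whose morphisms are the relations $S$ satisfying \textup{(M1)} and \textup{(M2)} for which $\Diamond_S$ preserves compact stable open sets.
\end{corollary}

\begin{proof}
A compact stable open set is a compact element of $\Omega\cP$. Conversely, if $k$ is a compact element, then $\widehat k=K_{\up k}$ is a compact set. So a sober polarity is algebraic iff its lattice is. The filter functor is an equivalence from meet-semilattices with top to algebraic lattices with maps preserving joins and compact elements \cite{HMS74}. Now apply Lemma~\ref{lem:joins} and Theorem~\ref{thm:main}.
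\end{proof}

\subsection{The stably compact case}

A GvG-space consists of two Priestley spaces and a relation. We show that removing zero-dimensionality leads exactly to stably compact lattices.

\begin{definition}
A \emph{Nachbin polarity} is a triple $(X,R,Y)$, where $X,Y$ are compact ordered spaces and $R\subseteq X\times Y$ is closed, such that
\begin{enumerate}
\item[(N1)] the orders of $X$ and $Y$ are $\le_X$ and $\le_Y$;
\item[(N2)] $R[A]$ and $R^{-1}[B]$ are open for all open upsets $A\subseteq X$ and $B\subseteq Y$.
\end{enumerate}
\end{definition}

The first claim of the next lemma is part of Lawson duality \cite{Law79}.

\begin{lemma}\label{lem:OF}
If $L$ is stably compact, then $\OF(L)$ is a continuous lattice. The sets $E_u=\{V\in\OF(L):u\in V\}$ form a basis for its Scott topology.
\end{lemma}

\begin{proof}
Let $G$ be the filter generated by a Scott-open set $W$, and let $a\ge w_1\wedge\dots\wedge w_n$ with $w_i\in W$. Choose $v_i\in W$ with $v_i\ll w_i$ and put $v=\bigwedge v_i$. Since $\wup v$ is a filter, $a\in\wup v\subseteq G$. So $G$ is open, and hence $\OF(L)$ has all joins.

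Each $U\in\OF(L)$ is the directed union of the open filters $\wup u$ with $u\in U$, and these are way below $U$. Thus, $\OF(L)$ is continuous. Each $E_u$ is Scott open. If $\mathcal W$ is a Scott-open neighborhood of $U$, then $\wup u\in\mathcal W$ for some $u\in U$, and so $U\in E_u\subseteq\mathcal W$.
\end{proof}

\begin{lemma}\label{lem:Nachbin}
A Nachbin polarity, with the topology of open downsets on $X$, is a sober polarity whose lattice is stably compact.
\end{lemma}

\begin{proof}
In this proof, open and closed refer to the compact Hausdorff topologies. Each $K_y$ is a closed downset, so (P1) holds. Images and preimages of closed sets under $R$ are closed. Together with (N2), this shows that $\bs$ and $\iota$ send open downsets to open sets and closed downsets to closed sets. In particular, (P2) holds. Applying $\iota$ to the sets $W,K'$ of Theorem~\ref{thm:facts}(3), we obtain:
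\begin{itemize}
\item[$(*)$] if $K_y$ lies in an open downset $O$, then $K_y\subseteq V\subseteq K\subseteq O$ for some stable open $V$ and stable closed $K$.
\end{itemize}

For (P3), let $O$ be an open downset and $x\in O$. If $c\notin O$, then $c\not\le x$, so (N1) gives $y$ with $x\in K_y\subseteq-\up c$. By $(*)$, there are a stable open $V_c$ and a closed $C_c$ with $x\in V_c\subseteq C_c$ and $c\notin C_c$. Finitely many of the sets $-C_c$ cover $-O$, and the intersection of the corresponding $V_c$ lies in $O$.

Local compactness follows from $(*)$. By Theorem~\ref{thm:facts}(3), the compact stable sets of the polarity are the closed stable sets. Let $\{K_i\}$ be a down-directed family of these with $\iota(\bigcap K_i)\subseteq O$, where $O$ is stable and open. Since $\bs$ preserves intersections, the closed sets $R\cap(-O\times\bs K_i)$ have empty intersection. By compactness one of them is empty, which means that $K_i=\iota K_i\subseteq O$. By Theorem~\ref{thm:continuous}, the polarity is sober and its lattice is continuous.

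Finally, let $V\ll O_i$ for $1\le i\le n$, where $n\ge0$. Choose closed stable sets $K_i$ with $V\subseteq K_i\subseteq O_i$. Then $\iota(\bigcap K_i)$ is closed and stable, and lies between $V$ and $\bigwedge O_i$. Thus, $V\ll\bigwedge O_i$.
\end{proof}

\begin{theorem}\label{thm:Nachbin}
Up to renaming points, the Nachbin polarities are exactly the triples $(X,\notin,Y)$, where $L$ is stably compact and $X\supseteq X_0(L)$, $Y\supseteq Y_0(L)$ are Lawson-closed subspaces of $L$ and $\OF(L)$. Consequently, the generalized GvG-spaces dual to stably compact lattices are the Nachbin polarities in which $X_0$ is dense in $X$ and $Y_0$ is dense in $Y$.
\end{theorem}

\begin{proof}
For any presentation, the definitions and Lemma~\ref{lem:presentation}(1) give
\begin{equation}\label{eq:preimages}
\begin{aligned}
\alpha^{-1}(\up a)&=-\widehat a,&\qquad\alpha^{-1}(U)&=-K_U,\\
\beta^{-1}(E_a)&=\bs\widehat a,&\beta^{-1}(\{V:U\subseteq V\})&=\bs K_U.
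\end{aligned}
\end{equation}
In a Nachbin polarity, $\widehat a$ and $\bs\widehat a$ are open and $K_U$ and $\bs K_U$ are closed, by the proof of Lemma~\ref{lem:Nachbin}. So the canonical maps are Lawson continuous by Theorem~\ref{thm:facts}(1) and Lemma~\ref{lem:OF}. They are order-embeddings by (N1), and hence homeomorphisms onto closed subspaces.

Conversely, let $L,X,Y$ be as in the statement. Condition (N1) holds by Lemma~\ref{lem:canonical}(2). If $a\in U$, choose $u\in U$ with $u\ll a$. Then $\wup u\times E_u$ is a neighborhood of $(a,U)$ containing no disjoint pair, so $R$ is closed. By Theorem~\ref{thm:facts}(2),(3), the open upsets of $X$ and $Y$ are traces of Scott-open sets. So they are unions of sets $U\cap X$ with $U\in\OF(L)$, and of sets $E_a\cap Y$, respectively. By \eqref{eq:preimages},
\[
R[U\cap X]=\{V\in Y:U\not\subseteq V\}\quad\text{and}\quad R^{-1}[E_a\cap Y]=\widehat a.
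\]
Both sets are open, which proves (N2). The open downsets of $X$ are likewise the traces of the lower-open sets, so the associated sober polarity is that of Corollary~\ref{cor:classification}(2). The last claim now follows from Lemma~\ref{lem:two-sorted}.
\end{proof}

\subsection{The coherent case}

We now compare our categories with those of \cite{BCM26}. An element $x\ne1$ of a coherent lattice is \emph{d-prime} if $k_1\wedge\dots\wedge k_n\le x$ implies that some $k_i\le x$, whenever the $k_i$ are compact and $a\vee\bigwedge k_i=\bigwedge(a\vee k_i)$ for all compact $a$.

We use the following description of objects from \cite[Secs.~7--11 and Lems.~13.7(1), 13.11(1), 13.14(1)]{BCM26}. If $L$ is coherent, then so is $\OF(L)$. The sets $X_p\subseteq L$ and $Y_p\subseteq\OF(L)$ of d-prime elements are Lawson closed and contain $X_0(L)$ and $Y_0(L)$. Up to renaming points, the objects of $\HD$, $\GvG$, $\Hg$, and $\Urq\cong\Plo$ are
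\[
(L,\notin,\OF(L)),\qquad(X_p,\notin,Y_p),\qquad(X_0(L),\notin,Y_0(L)),\qquad Z(L),
\]
with $L$ coherent and with topologies determined by $L$. In each case the associated bounded lattice is $\{-\widehat k:k\in K(L)\}$. We regard these objects as sober polarities by keeping only the topology generated by the sets $\widehat k$.

Call a morphism $(S,T)$ \emph{proper} if $\Diamond_S$ preserves compact stable open sets.

\begin{theorem}\label{thm:coherent}
In this way each of $\HD$, $\GvG$, $\Hg$, $\Urq$, and $\Plo$ is identified with the subcategory of its starred version formed by the objects with coherent lattice and the proper morphisms.
\end{theorem}

\begin{proof}
For objects, it remains only to see that $X_0(L)$ is dense in $X_p$ and $Y_0(L)$ is dense in $Y_p$ (compare \cite[Sec.~5]{GvG14}). Suppose that a basic neighborhood $\up k-(\up k_1\cup\dots\cup\up k_n)$ of $x\in X_p$ misses $X_0(L)$. Here $k$ and the $k_i$ are compact, and we may assume $k\le k_i$. For any $a$, each element of $X_0(L)$ above $a\vee k$ is above some $a\vee k_i$. Since $X_0(L)$ is meet-dense by spatiality and Lemma~\ref{lem:Zorn}, we get $a\vee k=\bigwedge(a\vee k_i)$. In particular $k=\bigwedge k_i$, and $x$ is not d-prime, a contradiction. The same argument works in $\OF(L)$, where $Y_0(L)$ is meet-dense by Lemma~\ref{lem:Zorn}.

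The morphisms of $\HD$ are the pairs $(h_*,h^{-1})$, where $h$ is a $\SpLat$-morphism preserving compact elements \cite[Prop.~7.17, Thm.~7.21]{BCM26}. They correspond to the proper morphisms by \eqref{eq:ST}.

For the other four categories, take complements in \cite[Defs.~8.8, 9.6, 10.4, 11.4]{BCM26} and argue as in Remark~\ref{rem:serial}. The definitions become (M1)--(M5), with $\Omega\cP$ and $\Omega\cP'$ replaced by their sets of compact elements. A proper morphism satisfies these conditions. Indeed, a witness $O'$ in (M2) can be shrunk to a compact one containing $x'$, and a witness in (M4) to a compact member of the open filter $h^{-1}(\beta(y))$, where $h=\Diamond_S$.

Conversely, let $(S,T)$ satisfy the restricted conditions. Taking unions gives (M1), so $h=\Diamond_S$ preserves joins and compact elements, and $S=S_h$ by Lemma~\ref{lem:joins}. The proof of Proposition~\ref{prop:morphisms} shows that $h$ preserves finite meets of compact elements. It then preserves all finite meets, since these distribute over directed joins. Also, $y\mathrel Ty'$ iff each compact member of $h^{-1}(\beta(y))$ lies in $\beta'(y')$. An open filter is generated by its compact members, so $T=T_h$. Thus, $(S,T)$ is a proper morphism.

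Finally, shrinking witnesses as above shows that the quantifiers in the definition of $\star$ may be restricted to compact elements. So the two compositions agree.
\end{proof}

Coherent lattices, with the $\SpLat$-morphisms that preserve compact elements, form a category equivalent to that of bounded lattices via $L\mapsto(K(L),\ge)$. Therefore, Theorem~\ref{thm:main} restricts to \cite[Thm.~13.16]{BCM26} and to the accompanying dualities for bounded lattices.

\section{From Hartung to Celani-Gonz\'alez}\label{sec:CG}

Let $X_m(L)$ be the set of meet-irreducible elements of $L$. By Lemma~\ref{lem:Zorn}, $X_0(L)\subseteq X_m(L)$. We show that this inclusion can be proper for coherent $L$, as asked in \cite[Sec.~15.2]{BCM26}.

\begin{theorem}
There is a coherent lattice $L$ with $K(L)$ countable such that $X_0(L)\ne X_m(L)$.
\end{theorem}

\begin{proof}
Let $A$ consist of a top element and of the pairs $(m,n)$, where $n\in\mathbb N$ and $m\in\{0,\dots,n\}\cup\{\infty\}$. Put $(m,n)\le(m',n')$ iff $m\ge m'$ and $n\le n'$. Then $A$ is a bounded lattice with bottom $(\infty,0)$. The join of two pairs is $(\min(m,m'),\max(n,n'))$. Their meet is $(\max(m,m'),\min(n,n'))$ if this pair lies in $A$, and is $(\infty,\min(n,n'))$ otherwise.

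Let $L$ be the ideal lattice of $A$, and consider the ideals
\[
I=\{(\infty,n):n\in\mathbb N\},\qquad J_k=\{(m,n)\in A:m\ge k\}\quad(k\in\mathbb N).
\]
An ideal $J\supsetneq I$ contains some $(k,n)$ with $k$ finite. It then contains $(k,n)\vee(\infty,n')=(k,n')$ for all $n'\ge n$, so $J_k\subseteq J$. The $J_k$ form a chain of ideals strictly above $I$. Hence $I\in X_m(L)$.

Suppose that $I$ is maximal outside an open filter $U$. Then every $J_k$ lies in $U$. Since $J_0$ is the directed union of the ideals $\down(0,n)$, one of these lies in $U$. But $\down(0,n)\cap J_{n+1}\subseteq I$, so $I\in U$, a contradiction.
\end{proof}

No such example is modular.

\begin{theorem}\label{thm:countable}
If $L$ is a modular algebraic lattice with $K(L)$ countable, then $X_0(L)=X_m(L)$.
\end{theorem}

\begin{proof}
Let $x\in X_m(L)$, and list the compact elements not below $x$ as $k_0,k_1,\dots$, allowing repetitions. We construct compact elements $c_0\ge c_1\ge\cdots$ with $c_n\not\le x$ and $c_n\le x\vee k_n$. Put $c_0=k_0$. Given $c_n$, let $b=x\vee k_{n+1}$. By modularity and irreducibility,
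\[
x\vee(c_n\wedge b)=(x\vee c_n)\wedge b>x.
\]
So there is a compact $c_{n+1}\le c_n\wedge b$ with $c_{n+1}\not\le x$.

Now $U=\bigcup\up c_n$ is an open filter missing $x$. Every $a>x$ lies above some $x\vee k_n$, and so belongs to $U$. Thus, $x\in X_0(L)$ by Lemma~\ref{lem:Zorn}(2).
\end{proof}

We finish by showing that the cardinality bound in Theorem~\ref{thm:countable} is sharp. We use Cohn's theorem that every right ideal of a free associative algebra over a field is a free module \cite[Ch.~2]{Coh06}.

\begin{theorem}
There is a modular coherent lattice $L$ with $|K(L)|=\aleph_1$ such that $X_0(L)\ne X_m(L)$.
\end{theorem}

\begin{proof}
Let $F=\mathbb F_2\langle\Gamma\rangle$ be the free associative unital algebra on a set $\Gamma$ of size $\aleph_1$, and let $L$ be its lattice of right ideals. Then $L$ is modular and algebraic. Its compact elements are the $\aleph_1$ finitely generated right ideals, among which is $F$. If $C,D\in K(L)$, then the exact sequence
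\[
0\to C\cap D\to C\oplus D\to C+D\to0
\]
splits because $C+D$ is free. So $C\cap D$ is finitely generated, and $L$ is coherent.

Let $I$ be the kernel of the natural map from $F$ onto the commutative polynomial ring $\mathbb F_2[\Gamma]$. The right ideals above $I$ correspond to the ideals of this integral domain. Any two nonzero ideals of a domain have nonzero intersection, so $I\in X_m(L)$.

Suppose that $I$ is maximal outside an open filter $U$. For each $t\in\Gamma$ we have $I+tF\in U$, so there is a finitely generated $C_t\in U$ with $C_t\subseteq I+tF$. Choose a finite $\Gamma_t\subseteq\Gamma$ such that $C_t$ has finitely many generators in $\mathbb F_2\langle\Gamma_t\rangle$. Fix a countably infinite $\Gamma'\subseteq\Gamma$. Pick $s\in\Gamma$ outside the countable set $\bigcup_{t\in\Gamma'}\Gamma_t$, and then pick $t\in\Gamma'-\Gamma_s$. Neither $s$ nor $t$ lies in $\Delta:=\Gamma_s\cap\Gamma_t$. We show that $C_s\cap C_t\subseteq I$, which gives the contradiction $I\in U$.

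For $\Sigma\subseteq\Gamma$, call a word \emph{$\Sigma$-reduced} if it does not begin with a letter of $\Sigma$; this includes the empty word. Each word factors uniquely as a word over $\Sigma$ followed by a $\Sigma$-reduced word. So each $f\in F$ can be written uniquely as
\[
f=\sum_{w\ \Sigma\text{-reduced}}f_{\Sigma,w}\,w\qquad\text{with }f_{\Sigma,w}\in\mathbb F_2\langle\Sigma\rangle,
\]
and $f\mapsto f_{\Sigma,w}$ is left $\mathbb F_2\langle\Sigma\rangle$-linear. Let $r\in\{s,t\}$ and $f\in C_r$. Write $f=\sum c_ig_i$, where the $c_i$ are the chosen generators of $C_r$. For each $\Gamma_r$-reduced $w$,
\begin{equation}\label{eq:coefficients}
f_{\Gamma_r,w}=\sum c_i\,(g_i)_{\Gamma_r,w}\in C_r\subseteq I+rF.
\end{equation}

Let $\rho$ be the algebra endomorphism of $F$ that fixes the letters of $\Delta$ and sends all other letters to $0$. Since $I$ is the ideal generated by all commutators, $\rho[I]\subseteq I$. As $\rho(s)=\rho(t)=0$, it follows that $\rho[I+rF]\subseteq I$ for $r\in\{s,t\}$.

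Now let $f\in C_s\cap C_t$ and let $w$ be $\Delta$-reduced. Then $w$ is $\Gamma_r$-reduced for some $r\in\{s,t\}$. Comparing the coefficients of the words $uw$ with $u$ a word over $\Delta$, we see that $f_{\Delta,w}=\rho(f_{\Gamma_r,w})$. This element lies in $I$ by \eqref{eq:coefficients}. Thus, $f=\sum f_{\Delta,w}\,w\in I$, as required.
\end{proof}

\end{document}
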